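\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times,hyperref}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{question}{Question}
\newtheorem*{metaq}{Meta Question}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\IS}{IS}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title{The exact threshold for efficiently exploiting multiplicative weights in zero-sum games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An optimizer plays a zero-sum game with utilities in $[-1,1]$ for $T$ rounds against a learner that runs Multiplicative Weights Update (MWU) with step size $\eta$. Assos, Dagan and Daskalakis solved the continuous-time version of this problem and showed that their solution loses at most $\eta T/2$ in discrete time. They also showed that exact optimization against a best-responding learner is NP-hard in general-sum games. We determine how well the discrete-time zero-sum problem can be approximated, for every step size. Let
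\[
\delta(\eta)=\coth\eta-\frac1\eta+\frac1\eta\ln\frac{\sinh\eta}{\eta},\qquad \delta(\infty)=2 .
\]
For every $\epsilon>0$, additive error $(1+\epsilon)\delta(\eta)T$ is achievable in polynomial time, and error $(1-\epsilon)\delta(\eta)T$ is NP-hard. The step size may depend on $T$ in any efficiently computable way, and the optimizer may use mixed strategies. For $\eta=1/\sqrt T$ the threshold is $\sqrt T/2$. For the best-responding learner, $\eta=\infty$, it is $2T$, the whole range of the total utility.
\end{abstract}

\section{Introduction}

An agent that knows which learning algorithm its opponent runs can choose its actions for their effect on the opponent's future play. Such planning can be very profitable in auctions \cite{BMSW} and in general normal-form games \cite{DSS}. It is also computationally hard in general-sum games \cite{ADD,ADR,SV2}. Against no-regret learners, zero-sum games have been regarded as the tractable case. There, however, everything that the planner can earn beyond the value of the game is a lower-order term. An approximation guarantee is informative only if it is measured on the scale of that term.

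\begin{metaq}
How much of the utility that can be extracted from a learner in a zero-sum game can be extracted efficiently?
\end{metaq}

\paragraph{Setting.} We use the model of Assos, Dagan and Daskalakis \cite{ADD}. The \emph{optimizer} has $n$ actions, the \emph{learner} has $m$ actions, and the game is a rational matrix $A\in[-1,1]^{n\times m}$. In round $t=1,\dots,T$ they play distributions $x(t)$ and $y(t)$, and the learner pays the optimizer $x(t)^\top Ay(t)$. The value of the one-shot game is $\Val(A)=\max_x\min_y x^\top Ay$.

\paragraph{Efficient optimizers.} The positive result of \cite{ADD} is that a constant strategy, found by convex optimization, is optimal against the Replicator Dynamics, the continuous-time version of MWU. Against MWU itself this strategy is within $\eta T/2$ of optimal. It makes no use of the learner's one-round delay, although alternating strategies gain $\Omega(\eta T)$ from this delay in many games \cite{ADD,SV1}.

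\begin{question}\label{q1}
Can a polynomial-time optimizer guarantee a smaller error against MWU than the continuous-time solution does?
\end{question}

\paragraph{Hardness.} The negative result of \cite{ADD} concerns general-sum games with utilities in $[0,1]$ and a learner that best-responds to the history. It is NP-hard to tell whether pure actions can earn $T$ or at most $T-1$. The gap has since been raised to $cT$ for a small constant $c$ in general-sum games \cite{ADR,SV2}, and to $T^\alpha$ for every $\alpha<1$ in zero-sum games \cite{ABCD}.

\begin{question}\label{q2}
What is the largest additive error that is NP-hard against a best-responding learner, and is it already hard in zero-sum games?
\end{question}

\subsection{Preliminaries}

\begin{definition}[Losses and rewards]
The learner's loss vector in round $t$ is $\ell_t=A^\top x(t)$, and $L_t=\ell_1+\dots+\ell_t$. The reward of a sequence $x=(x(1),\dots,x(T))$ is $R(x)=\sum_t\langle y(t),\ell_t\rangle$. Its supremum over all sequences is $R^*_{disc}$, and its maximum over sequences of pure actions is $R^*_{pure}$.
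\end{definition}

\begin{definition}[Potential]
For $0<\eta<\infty$ let $\Phi(L)=-\frac1\eta\ln\big(\frac1m\sum_je^{-\eta L_j}\big)$. For $\eta=\infty$ let $\Phi(L)=\min_jL_j$. Put $R^*_{cont}=\max_x\Phi(TA^\top x)$, where $x$ ranges over mixed strategies.
\end{definition}

For finite $\eta$, $R^*_{cont}$ is the optimal reward against the Replicator Dynamics \cite{ADD}.

\subsection{The learner's algorithms}

\begin{definition}[MWU and Best Response]
MWU with step size $\eta$ plays $y_j(t)\propto e^{-\eta L_{t-1,j}}$, where $L_0=0$. Best Response, which we denote by $\eta=\infty$, plays the first action that minimizes $L_{t-1,j}$.
\end{definition}

A \emph{schedule} assigns to each horizon $T$ a step size $\eta(T)\in\mathbb Q_{>0}\cup\{\infty\}$, computable in time polynomial in $T$. The step size stays fixed during the game. An optimizer is \emph{efficient} if it outputs a sequence of rational mixed strategies in time polynomial in $T$ and the encoding length of $A$.

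\subsection{Our results}

One theorem answers both questions. Let $\delta$ be the function in the abstract. It satisfies $\tanh(\eta/2)\le\delta(\eta)\le\eta/2$, and $\delta(\eta)\to2$ as $\eta\to\infty$.

\begin{theorem}\label{thm:main}
Fix $\epsilon\in(0,1)$ and any schedule $\eta=\eta(T)$.
\begin{enumerate}
\item[(a)] There is an efficient optimizer that plays a constant strategy and earns at least $R^*_{disc}-(1+\epsilon)\delta(\eta)T$ in every zero-sum game.
\item[(b)] Unless $\mathrm P=\mathrm{NP}$, no efficient optimizer earns at least $R^*_{pure}-(1-\epsilon)\delta(\eta)T$ in every zero-sum game.
\end{enumerate}
\end{theorem}

Part (a), proved in Section~\ref{sec:alg}, is the algorithm of \cite{ADD} with a sharper analysis. The main contribution is part (b), proved in Section~\ref{sec:lb}. The underlying gap statement, Theorem~\ref{thm:gap}, has the following further consequences.

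\paragraph{Best Response.} Rescale the utilities to $[0,1]$, so that the two players' utilities sum to $1$. It is NP-hard to tell whether some pure sequence earns $(1-\epsilon)T$ or no mixed sequence earns more than $\epsilon T$ (see the proof of Proposition~\ref{prop:large}). This is the largest possible gap.

\paragraph{No-regret step sizes.} For $\eta\approx1/\sqrt T$, it is NP-hard to tell whether the optimal surplus over $T\Val(A)$ is at most $\epsilon\sqrt T$ or at least $(\frac12-\epsilon)\sqrt T$. So the surplus cannot be approximated within any constant factor. For any fixed $\alpha>0$, this holds in games with at most $T^\alpha$ actions.

\paragraph{Discrete versus continuous time.} In \cite{ADD}, the largest possible value of $(R^*_{disc}-R^*_{cont})/T$ was placed between $\tanh(\eta)/2$ and $\eta/2$. For every fixed $\eta$ it tends to $\delta(\eta)$ as $T\to\infty$, by Lemma~\ref{lem:dec} and the YES instances of Proposition~\ref{prop:mod}.

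\subsection{Related Work}

\paragraph{Hardness of planning against learners.} Assos, Dagan and Rajaraman \cite{ADR} proved an additive gap $cT$ against MWU in general-sum games. Su and Vlatakis-Gkaragkounis \cite{SV2} extended it to mixed strategies and to mean-based learners. Both papers use extra learner actions that take the lead when the optimizer deviates, and our guard actions play the same role. The reduction of \cite{SV2} also harvests the vertices of an independent set one at a time, as Section~\ref{sec:large} does. Overman \cite{Over} used the Motzkin--Straus theorem to prove hardness against the Replicator Dynamics in rank-one games. The closest zero-sum result is by Ahmadi, Blum, Chakarov and Dutz \cite{ABCD}. Against a best-responding learner, they rule out constant multiplicative factors and additive error $T^\alpha$ for $\alpha<1$. We know of no earlier hardness result for zero-sum games at no-regret step sizes.

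\paragraph{Exploiting MWU in zero-sum games.} Guo and Mu \cite{GM} treat $2\times2$ games. Su and Vlatakis-Gkaragkounis obtain surplus of order $1/\eta$ and $\eta T$, with game-dependent constants, against regularized learners \cite{SV1}, and later do so with pure actions \cite{SV2}. Rotating loss sequences against MWU, which we use as a gadget, are studied in \cite{AL}.

\paragraph{Tools.} The decomposition in Lemma~\ref{lem:dec} is standard; its summands are the mixability gaps of \cite{dR}. The bound by $\delta(\eta)$ is Specht's reverse inequality between the arithmetic and geometric means \cite{Specht}. For very small steps, the optimizer faces a vector balancing problem, so Section~\ref{sec:small} is related to hardness results for discrepancy \cite{CNN}.

\section{Optimizing utility in discrete time}\label{sec:alg}

For finite $\eta$, a distribution $y$ and a vector $\ell\in[-1,1]^m$, define
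\[
g(y,\ell)=\langle y,\ell\rangle+\frac1\eta\ln\sum_jy_je^{-\eta\ell_j},
\qquad
\Gamma(\nu)=\frac{\cosh\eta-e^{-\eta\nu}}{\sinh\eta}-\nu\quad(-1\le\nu\le1).
\]
The function $\Gamma$ is concave, with $\Gamma(\pm1)=0$ and $\Gamma(0)=\tanh(\eta/2)$. It is maximized at the point $\nu^*\le0$ where $e^{-\eta\nu^*}=\sinh(\eta)/\eta$, and $\Gamma(\nu^*)=\delta(\eta)$. In particular $\delta(\eta)\ge\tanh(\eta/2)\ge\eta/(2+\eta)$.

\begin{lemma}\label{lem:dec}
For every $\eta\in(0,\infty]$ and every sequence,
\[
R(x)=\Phi(L_T)+\sum_{t=1}^Tg_t,\qquad 0\le g_t\le\delta(\eta),
\]
where $g_t=g(y(t),\ell_t)$ if $\eta$ is finite. Moreover, if $\ell$ takes values $\pm1$ on the support of $y$ and $\sum_jy_je^{-\eta\ell_j}=e^{-\eta\nu}$, then $g(y,\ell)=\Gamma(\nu)$.
\end{lemma}
\begin{proof}
Put $g_t=\langle y(t),\ell_t\rangle-\Phi(L_t)+\Phi(L_{t-1})$, so that the identity telescopes. If $\eta=\infty$, the increment of $\Phi$ lies between $-1$ and the loss of the current leader, so $0\le g_t\le2$.

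If $\eta<\infty$, then $g_t=g(y(t),\ell_t)$, which is nonnegative by Jensen's inequality. Write $\sum_jy_je^{-\eta\ell_j}=e^{-\eta\nu}$. On $[-1,1]$ we have $e^{-\eta z}\le\cosh\eta-z\sinh\eta$, with equality at $\pm1$. Averaging gives $\langle y,\ell\rangle\le(\cosh\eta-e^{-\eta\nu})/\sinh\eta$. Hence $g(y,\ell)=\langle y,\ell\rangle-\nu\le\Gamma(\nu)$, with equality for losses $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The function $x\mapsto\Phi(TA^\top x)$ is concave and Lipschitz. The ellipsoid method \cite{GLS} therefore finds, in polynomial time, an $x$ whose value is within $\epsilon\delta(\eta)T$ of $R^*_{cont}$. By Lemma~\ref{lem:dec}, playing $x$ in every round earns at least $\Phi(TA^\top x)$, and $R^*_{disc}\le R^*_{cont}+\delta(\eta)T$.
\end{proof}

For the lower bound we need to compare gaps under nearby distributions. We use two elementary facts about the total variation distance $d_{TV}$. First, the variance of $\ell\in[-1,1]^m$ changes by at most $4d_{TV}$ when the distribution changes, since $\Var(\ell)=\min_{|a|\le1}\E(\ell-a)^2$. Second,
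\begin{equation}\label{eq:tv}
y_j\propto f_j\tilde y_j\quad\Longrightarrow\quad d_{TV}(y,\tilde y)\le\E_{\tilde y}|f-1| .
\end{equation}
Indeed, with $Z=\E_{\tilde y}f$ we have $\E_{\tilde y}|f/Z-1|\le|1-Z|+\E_{\tilde y}|f-1|\le2\E_{\tilde y}|f-1|$.

\begin{lemma}\label{lem:var}
Let $\eta<\infty$ and $y^s_j\propto y_je^{-s\ell_j}$. Then
\begin{equation}\label{eq:int}
g(y,\ell)=\frac1\eta\int_0^\eta(\eta-s)\Var_{y^s}(\ell)\,ds .
\end{equation}
Consequently $\delta(\eta)\le\eta/2$, and $g(y,\ell)=\frac\eta2\big(\Var_y(\ell)+O(\eta)\big)$ for $\eta\le1$. If $y'$ is $y$ conditioned on a set of probability at least $1-\rho$, then $|g(y,\ell)-g(y',\ell)|\le2\eta e^{2\eta}\rho$.
\end{lemma}
\begin{proof}
Equation~\eqref{eq:int} is Taylor's formula for $s\mapsto\ln\sum_jy_je^{-s\ell_j}$. Variances are at most $1$ and the value $\delta(\eta)$ is attained by some pair $(y,\ell)$, so $\delta(\eta)\le\eta/2$. By \eqref{eq:tv}, $d_{TV}(y^s,y)\le e^\eta-1$, which gives the expansion. Finally, $(y')^s$ is $y^s$ conditioned on a set of probability at least $1-e^{2\eta}\rho$.
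\end{proof}

\section{A matching computational lower bound}\label{sec:lb}

We reduce from two standard gap problems, each with a constant parameter $\sigma>0$.

\begin{problem}[Gap Independent Set]
Given a graph $G=(V,E)$ on $N$ vertices and an integer $k$ with $1/\sigma\le k\le N$, distinguish $\IS(G)\ge k$ (YES) from $\IS(G)\le\sigma k$ (NO). Here $\IS$ is the independence number.
\end{problem}

\begin{problem}[Label Cover]
The input is a $d$-regular bipartite graph on $N$ vertices with a map $\pi_e:\Sigma\to\Sigma$ for each edge $e=(u,w)$. A labeling $(a_v)$ satisfies $e$ if $\pi_e(a_u)=a_w$. Distinguish the case in which some labeling satisfies all edges (YES) from the case in which none satisfies more than a $\sigma$ fraction (NO).
\end{problem}

\begin{theorem}[\cite{FGLSS,AS,ALMSS,Raz,Feige}]\label{thm:pcp}
For every $\sigma>0$, 3SAT reduces in polynomial time to each of these problems, with $d$ and $|\Sigma|$ depending only on $\sigma$.
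\end{theorem}

Label Cover is usually stated with left degree $d_1$ and right degree $d_2$. To equalize them, take $d_1$ copies of each left vertex and $d_2$ copies of each right vertex, and join all copies of adjacent vertices. Choosing a random copy of each vertex shows that the optimum is unchanged. In both problems, disjoint copies let us assume that $N$ exceeds any given constant.

For a graph $G$, let $D$ be the set of ordered pairs $(u,v)$ with $u=v$ or $uv\in E$. The Motzkin--Straus theorem \cite{MS} states that
\begin{equation}\label{eq:ms}
Q(w):=\sum_{(u,v)\in D}w_uw_v\ \ge\ \frac{|w|_1^2}{\IS(G)}\qquad\text{for all }w\in\mathbb R^V_{\ge0}.
\end{equation}

The main result of this section is the following.

\begin{theorem}\label{thm:gap}
For all $\epsilon,\alpha>0$ there are a constant $c_0$ and a polynomial-time algorithm with the following behavior. Its input is a 3CNF formula $\varphi$, a horizon $T\ge|\varphi|^{c_0}$ in unary, and any $\eta\in\mathbb Q_{>0}\cup\{\infty\}$. It outputs a zero-sum game $A$ and a number $b$, which is rational or of the form $\eta^{-1}\ln(\text{rational})$, such that:
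\begin{itemize}
\item if $\varphi$ is satisfiable, then $R^*_{pure}\ge b+(1-\epsilon)\delta(\eta)T$;
\item otherwise, $R^*_{disc}\le b+\epsilon\delta(\eta)T$.
\end{itemize}
If $\eta\ge T^{\alpha-1}$, then in addition $b=T\Val(A)$ and $n,m\le T^\alpha$.
\end{theorem}

\begin{proof}[Proof sketch]
To earn $\delta(\eta)$ above the increment of $\Phi$, the optimizer needs losses close to $\pm1$ on the actions that the learner currently plays. These large entries also let the optimizer move the learner at full speed. The difficulty is to stop it from using them to bypass the reduction. We use three constructions.
\begin{itemize}
\item For large $\eta$, each vertex has a cyclic subgame. Playing it uses up a budget that the vertex shares with its neighbors.
\item For moderate $\eta$, there is one cyclic subgame, and only a large independent set can bring the learner's weight onto it. The competing actions are averages of many copies of the subgame. They keep up with it however it is played, but they have little variance.
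\item For very small $\eta$, the optimizer gains from the variance of each of its actions and pays for the variance of their sum. It profits only from actions that cancel, and we arrange that these form a good labeling.\qedhere
\end{itemize}
\end{proof}

\paragraph{Conventions.} Let $q$ be a large even constant and $\gamma=1/q$. We write $\delta=\delta(\eta)$. The notation $O(\gamma)$ hides an absolute constant, and all other constants may depend on $q$. Terms $o(1)$ vanish as $N$ and $T$ grow, uniformly in $\eta$ and in the optimizer's sequence. We call the optimizer's actions rows and the learner's actions columns. A pair $(A,b)$ \emph{encodes} an instance if
\[
\text{YES}\ \Rightarrow\ R^*_{pure}\ge b+(1-O(\gamma))\delta T,\qquad
\text{NO}\ \Rightarrow\ R^*_{disc}\le b+O(\gamma)\delta T .
\]
All constructions below take polynomial time.

\subsection{Large step sizes and Best Response}\label{sec:large}

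\begin{proposition}\label{prop:large}
Let $q^2\le\eta\le\infty$ and $T\ge N^3$. Gap Independent Set with $\sigma=\gamma^2$ is encoded by a game with $O(N)$ actions and $b=T\Val(A)$.
\end{proposition}

\begin{proof}
We first define a matrix $M$. For each vertex $v$ it has columns $(v,c)$, $c=0,\dots,q-1$, and a \emph{guard} column $v^*$. Every row starts with $2/k$ in each guard column and $0$ elsewhere. To this we add:
\begin{itemize}
\item nothing, for the \emph{idle} row;
\item $\pm\gamma/k$ in column $(v,c)$, for the \emph{control} row $(v,c,\pm)$;
\item for the \emph{harvest} row $(v,r)$, $r=0,\dots,q-1$: the amount $\ind[c=r]-\gamma$ in each column $(v,c)$, the amount $\gamma$ in each column $(u,c)$ with $uv\in E$, and $-2\gamma$ in column $v^*$.
\end{itemize}
All entries lie in $[-2\gamma,1-\gamma]$. They are at most $\gamma$, except where a harvest row $(v,r)$ meets column $(v,r)$.

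Let $A=\frac2{1+\gamma}(M+2\gamma)-1$, entrywise. A guard column shows that $\Val(A)=-1+O(\gamma)$, and $\delta=2-O(\gamma)$ since $\eta\ge q^2$. The learner behaves as it would on $M$ with a step size at least $\eta$. So it suffices to show that the reward in $M$ can reach $(1-O(\gamma))T$ in the YES case, and is at most $O(\gamma)T$ in the NO case. Losses below refer to $M$.

\medskip\noindent\textbf{YES.} Let $I$ be an independent set of size $k$, and let $H=\lceil\log_2(mq)\rceil$. Idle for $\lceil\gamma T\rceil$ rounds. Then do the following for each $v\in I$ in turn.
\begin{enumerate}
\item For each $c$, play $(v,c,-)$ for $k(qH-c)$ rounds. This brings the loss of $(v,c)$ from $0$ to $-H+\gamma c$.
\item Play the harvest rows $(v,0),\dots,(v,q-1)$ cyclically for $q\lfloor(1-2\gamma)T/(kq)\rfloor$ rounds.
\item Undo step 1 with the rows $(v,c,+)$.
\end{enumerate}
The control rows take $O(N^2\log N)=o(T)$ rounds in total, so the schedule fits. Idle in the remaining rounds.

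After $s$ rounds of step 2, column $(v,c)$ has loss $-H+\gamma((c-s)\bmod q)$. All other columns have nonnegative loss. Indeed, the columns of the other members of $I$ are at $0$, the columns of non-members never decrease, and each guard is at least $2\gamma T/k-2\gamma T/k=0$. Hence $(v,s\bmod q)$ is the unique leader, and it has probability at least $1-qe^{-\eta\gamma}-me^{-H}\ge1-2\gamma$. The next harvest row has entry $1-\gamma$ in this column. So each harvest round earns $1-O(\gamma)$, and every other round earns at least $-2\gamma$.

\medskip\noindent\textbf{NO.} Fix any mixed sequence. Let $n_v$ be the total mass placed on the harvest rows of $v$ before the current round. Column $(v,c)$ has loss at least $-\gamma n_v+\gamma\sum_{u:uv\in E}n_u-\gamma T/k$, and $v^*$ has loss at most $2T/k-2\gamma n_v$. The first loss therefore exceeds the second by at least
\[
\gamma\sum_{u:(u,v)\in D}n_u-\frac{3T}k .
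\]
Call $v$ \emph{active} if this sum over $u$ is at most $4qT/k$. Each column of an inactive vertex has probability at most $e^{-T/k}=o(1)$.

Let $a_v(t)$ be the mass that $x(t)$ places on the harvest rows of $v$ if $v$ is active in round $t$, and $0$ otherwise. Round $t$ earns at most $\gamma+o(1)+|a(t)|_1$. Put $w(t)=\sum_{s\le t}a(s)$. Since $w_u(t-1)\le n_u$ in round $t$,
\[
Q(w(t))-Q(w(t-1))=2\sum_va_v(t)\sum_{u:(u,v)\in D}w_u(t-1)+Q(a(t))\le\frac{9qT}k\,|a(t)|_1 .
\]
Summing over $t$ and applying \eqref{eq:ms} gives $|w(T)|_1\le9qT\,\IS(G)/k\le9\gamma T$.
\end{proof}

\subsection{Moderate step sizes}\label{sec:mod}

\begin{proposition}\label{prop:mod}
Let $\eta\le q^2$ and $\min\{T,\eta T\}\ge N^3$. For some $\sigma>0$ depending only on $q$, Gap Independent Set is encoded by a game with $O(N^2)$ actions and $b=T\Val(A)=R^*_{cont}$.
\end{proposition}

\begin{proof}
Recall that $\delta\ge\eta/(2+q^2)$. Choose a rational constant $\rho>0$ with $2e^{2q^2}\rho\le\gamma/(2+q^2)$. By Lemma~\ref{lem:var}, conditioning on a set of probability at least $1-\rho$ changes $g$ by at most $\gamma\delta$. Put
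\[
K=q^3,\qquad C=\lceil3q^K/\rho\rceil,\qquad\sigma=(2\rho/C)^2 .
\]

\noindent\textbf{The cyclic subgame.} The grid $\{-1,-1+2\gamma,\dots,1\}$ has a point in $[\nu^*,\nu^*+2\gamma]$. By concavity of $\Gamma$ on $[\nu^*,1]$, its $\Gamma$-value is at least $(1-2\gamma)\delta$. Numerical evaluation therefore finds a grid point $\nu$ with $\Gamma(\nu)\ge(1-3\gamma)\delta$. Necessarily $|\nu|\le1-2\gamma$. Take $s\in\{\pm1\}^{\mathbb Z_q}$ with mean $\nu$, and define $\beta\in\mathbb Q^{\mathbb Z_q}$ by
\begin{equation}\label{eq:beta}
\beta_{c+1}=\beta_c+s_c-\nu,\qquad\sum_c\beta_c=0 .
\end{equation}
Then $|\beta_c|\le2q$.

\medskip\noindent\textbf{Columns.} Each column has a type $j$, which carries a linear form $\lambda_j$ on $\mathbb R^V$. There are $C$ \emph{prize} types for each vertex $v$, with $\lambda_j(z)=z_v$. There is one \emph{guard} type for each $(u,v)\in D$, with $\lambda_j(z)=z_u+z_v$, and there are $k$ further guard types with $\lambda_j=0$. A prize type has the columns $(j,c)$ and a guard type has the columns $(j,c_1,\dots,c_K)$, where $c$ and the $c_i$ range over $\mathbb Z_q$. For $f\in\mathbb R^{\mathbb Z_q}$, let $\hat f$ be the vector that equals $f_c$ on $(j,c)$ and $\frac1K\sum_if_{c_i}$ on $(j,c_1,\dots,c_K)$.

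\medskip\noindent\textbf{Rows.} The rows are:
\begin{itemize}
\item the idle row, with all entries $\nu$;
\item a \emph{rotation} row for each $r\in\mathbb Z_q$, equal to $\hat f$ for $f_c=s_{c+r}$;
\item two \emph{shift} rows, $\nu\pm\hat\beta/q^2$;
\item two \emph{vertex} rows $(v,\pm)$ for each $v$, with entries $\nu\pm(\lambda_j(e_v)-\bar\lambda_v)/K$. Here $e_v$ is the unit vector and $\bar\lambda_v$ is the average of $\lambda_j(e_v)$ over all columns.
\end{itemize}
All entries lie in $[-1,1]$ and every row has average $\nu$. The idle row and the uniform distribution on columns show that $\Val(A)=\nu$. By Jensen's inequality $\Phi(L_T)\le\nu T$ for every sequence, and so $R^*_{cont}=\nu T=b$.

At any time, $\eta L_t$ equals a constant plus $\lambda_j(z)+\hat h$, for some $z\in\mathbb R^V$ and $h\in\mathbb R^{\mathbb Z_q}$. Let $w_v=e^{-z_v}$. The total weights of the prize and guard columns are proportional to
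\begin{equation}\label{eq:weights}
C|w|_1Z_1\quad\text{and}\quad(Q(w)+k)Z_K,\qquad\text{where }Z_i=\Big(\sum_ce^{-h_c/i}\Big)^i .
\end{equation}
The key point is that $Z_1\le Z_K\le q^KZ_1$ for every $h$.

\medskip\noindent\textbf{NO.} By \eqref{eq:ms},
\[
Q(w)+k\ge\frac{|w|_1^2}{\sigma k}+k\ge\frac{2|w|_1}{\sqrt\sigma}.
\]
So the prize columns always have probability at most $C\sqrt\sigma/2=\rho$. Let $y'$ be $y(t)$ conditioned on the guard columns. Under $y'$, and under each of its tilts in \eqref{eq:int}, the coordinates $j,c_1,\dots,c_K$ are independent. On these columns $\ell_t$ is a function of $j$ with range of length at most $2/K$, plus an average of $K$ terms $f_{c_i}\in[-1,1]$. Its variance is thus at most $2/K$. Hence $g_t\le\eta/K+\gamma\delta=O(\gamma)\delta$, and Lemma~\ref{lem:dec} gives $R(x)\le b+O(\gamma)\delta T$.

\medskip\noindent\textbf{YES.} Let $I$ be an independent set of size $k$. Play $(v,+)$ for $\lceil2K\lceil\log_2N\rceil/\eta\rceil$ rounds for each $v\notin I$. Then play $\nu+\hat\beta/q^2$ for $q^2$ rounds. This preparation takes $o(T)$ rounds. Next play the rotation rows $0,1,\dots,q-1$ cyclically, for as many full cycles as leave time to undo the preparation. Undo it with the opposite rows and idle until the end. Then $L_T$ is the constant vector $\nu T$, so $\Phi(L_T)=b$.

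During the rotation, $w_v=1$ on $I$ and $w_v\le N^{-2}$ elsewhere. So $|w|_1\ge k$ and $Q(w)\le k+1$. By \eqref{eq:weights}, the guard columns have probability at most $3q^K/C\le\rho$. Condition on the prize columns. By \eqref{eq:beta}, after $r$ rotation rounds the index $c$ has probability proportional to $e^{-\eta\beta_{c+r}}$. Its next loss is $s_{c+r}$, and
\[
\sum_ce^{-\eta\beta_{c+r}}e^{-\eta s_{c+r}}=e^{-\eta\nu}\sum_ce^{-\eta\beta_{c+r}} .
\]
By Lemma~\ref{lem:dec}, the conditioned gap equals $\Gamma(\nu)$. Thus $g_t\ge(1-4\gamma)\delta$ in $T-o(T)$ rounds, and $g_t\ge0$ in the others.
\end{proof}

\subsection{Small step sizes}\label{sec:small}

If $\eta T$ is small, the optimizer has no time for the preparation used above. We need a different source of hardness.

\begin{proposition}\label{prop:small}
Let $\eta\le T^{-7/8}$ and $T\ge N^3$. Label Cover with $\sigma=\gamma^7$ is encoded by a game with $T^{O(1)}$ actions.
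\end{proposition}

Write $\tau=\eta T\le T^{1/8}$ and $\lg T=\lceil\log_2T\rceil$. In this range $\delta=(1-o(1))\eta/2$.

\paragraph{Random variables for the labels.} The construction has two integer parameters, fixed later: a number of blocks $P\le T^{1/8}$ and a constant $r$. Replace the instance by a disjoint union of $P$ blocks $V_1,\dots,V_P$, each made of $\lfloor(1-\gamma)T/(PN)\rfloor$ copies. This preserves the YES and NO cases. The new number of vertices $T'$ lies between $(1-2\gamma)T$ and $(1-\gamma)T$. Split the edges into $d$ perfect matchings.

Take signs $\xi_{e,a}$ for each edge and label, $\xi_v$ for each vertex, and $\zeta_p$ for each block. Make them uniform and $2r$-wise independent, using an explicit sample space of size $T^{O(r)}$ \cite{ABI}. By doubling the space, we may assume that their joint law is invariant under negating all of them. Independently, choose one of the $d$ matchings uniformly. Let $\Omega$ be the resulting uniform probability space, and write $\|f\|^2=\E f^2$.

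If $e=(u,w)$ is in the chosen matching, put $\psi_{u,a}=\xi_{e,\pi_e(a)}$ and $\psi_{w,a}=-\xi_{e,a}$. With $\lambda=1/\lceil T^{1/4}\rceil$, define for $v\in V_p$
\[
\phi_{v,a}=(1-4\gamma)\psi_{v,a}+\gamma(\xi_v-\bar\xi_p)+\lambda(\zeta_p-\bar\zeta),
\]
where $\bar\xi_p$ is the average of $\xi_v$ over $V_p$ and $\bar\zeta$ is the average of the $\zeta_p$. These variables are symmetric, $|\phi_{v,a}|\le1-\gamma$, and $|\phi_{v,a}-\psi_{v,a}|=O(\gamma)$.

For a nonnegative vector $X=(X_{v,a})$, let $\psi(X)=\sum X_{v,a}\psi_{v,a}$ and $\phi(X)=\sum X_{v,a}\phi_{v,a}$. Let $X^p$ be the restriction of $X$ to block $p$. Put $X_v=(X_{v,a})_a$, $n_v=|X_v|_1$ and $U_p=|X^p|_1$, and let $\pi_eX_u$ be the push-forward of $X_u$ under $\pi_e$. Orthogonality of the signs gives
\begin{align}
\|\psi(X)\|^2&=\frac1d\sum_{e=(u,w)}|\pi_eX_u-X_w|_2^2\ \le\ \sum_vn_v^2,\label{eq:psi}\\
\|\phi(X)\|^2&=(1-4\gamma)^2\|\psi(X)\|^2+\gamma^2\sum_p\sum_{v\in V_p}(n_v-\bar n_p)^2+\lambda^2\sum_p(U_p-\bar U)^2,\label{eq:phi}
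\end{align}
where $\bar n_p=U_p/|V_p|$ and $\bar U=\frac1P\sum_pU_p$.

\begin{lemma}\label{lem:bal}
Let $X=\sum_{t=1}^Tx_t$ with $x_t\ge0$ and $|x_t|_1\le1$, and suppose that $\|\phi(X)\|^2\le2T$. Then
\begin{equation}\label{eq:spread}
U_p\le2T/P\ \text{ for all }p,\qquad\sum_vn_v^2\le3q^2T .
\end{equation}
In the NO case, moreover, $\sum_t\|\psi(x_t)\|^2\le\|\phi(X)\|^2+15\gamma T$.
\end{lemma}
\begin{proof}
The last term of \eqref{eq:phi} gives $U_p\le T/P+\sqrt{2T}/\lambda\le2T/P$. Hence $\bar n_p\le2T/T'\le4$, and the middle term gives $\sum_vn_v^2\le2q^2T+16T\le3q^2T$.

For an edge $e=(u,w)$, let
\[
\Delta_e=\sum_t|\pi_ex_{t,u}-x_{t,w}|_2^2-|\pi_eX_u-X_w|_2^2 .
\]
All the vectors are nonnegative. So the sum over $t$ is at most $n_u+n_w$, and also at most $|\pi_eX_u|_2^2+|X_w|_2^2$. Therefore
\[
\Delta_e\le n_u+n_w\qquad\text{and}\qquad\Delta_e\le2\langle\pi_eX_u,X_w\rangle .
\]
If $\max\{n_u,n_w\}>q^3$, the first bound gives $\Delta_e\le2(n_u^2+n_w^2)/q^3$. Such edges contribute at most $6\gamma T$ to $\frac1d\sum_e\Delta_e$.

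For the other edges, label each $v$ independently with probabilities $X_v/n_v$, arbitrarily if $n_v=0$. The second bound gives $\Delta_e\le2q^6\Pr[e\text{ is satisfied}]$. There are $dT'/2$ edges, so in the NO case these edges contribute at most $q^6\sigma T'\le\gamma T$.

Thus $\sum_t\|\psi(x_t)\|^2\le\|\psi(X)\|^2+7\gamma T$. Multiply by $(1-4\gamma)^2$, and use \eqref{eq:phi} and $\sum_t\|\psi(x_t)\|^2\le T$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $C$ be a constant and $r>16C$. Suppose that $X\ge0$, $|X|_1\le T$ and $\sum_vn_v^2\le3q^2T$. If $h=\eta\phi(X)$ satisfies $|h|\le C\lg T$ everywhere, then $\E e^{|h|}=1+o(1)$.
\end{lemma}
\begin{proof}
By \eqref{eq:psi} and \eqref{eq:phi}, $\|h\|\le\eta\sqrt{6q^2T}+2\lambda\tau\le3T^{-1/8}$. Given the matching, $h$ is a linear form in $2r$-wise independent signs, with variance at most $d\|h\|^2$. Khintchine's inequality gives $\E h^{2r}\le(2rd\|h\|^2)^r=O(T^{-r/4})$. Hence $\Pr[|h|>T^{-1/16}]=O(T^{-r/8})$, and $\E e^{|h|}\le e^{T^{-1/16}}+O(T^{2C-r/8})$.
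\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
The game has a \emph{label} row for each pair $(v,a)$ and an \emph{audit} column for each $\omega\in\Omega$. They meet in the entry $\phi_{v,a}(\omega)$. All other rows are zero on the audit columns. Set $b=\eta^{-1}\ln(m/|\Omega|)$. Let $x_t$ be the restriction of $x(t)$ to the label rows. We first reduce both cases to statements about variances, and then complete the construction.

\medskip\noindent\textbf{What the NO case requires.} Let $X=\sum_tx_t$ and $S=\|\phi(X)\|^2$. Keep only the audit columns in the sum defining $\Phi$. Since $\phi(X)$ is symmetric and $\eta^2T=o(1)$,
\[
\Phi(L_T)\le b-\frac1\eta\ln\E\cosh(\eta\phi(X))\le b-\frac1\eta\ln\Big(1+\frac{\eta^2S}2\Big)\le b-\frac\eta2\min\{S,2T\}+o(\eta T).
\]
If $S>2T$, then $R(x)\le b$, because each $g_t\le\eta/2$. Otherwise \eqref{eq:spread} holds for $X$, and hence for all its partial sums. By Lemmas~\ref{lem:dec}, \ref{lem:var} and~\ref{lem:bal}, it then suffices to prove
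\begin{equation}\label{eq:no}
\Var_{y(t)}(\ell_t)\le\|\psi(x_t)\|^2+O(\gamma)\qquad\text{for }t\le(1-\gamma)T .
\end{equation}

\noindent\textbf{What the YES case requires.} Let $(a_v)$ satisfy all edges. The optimizer will play each row $(v,a_v)$ once, block by block. Then \eqref{eq:spread} holds throughout. A completed block contributes only $\lambda|V_p|(\zeta_p-\bar\zeta)$ to $\phi(X)$, so $\phi(X)=0$ at the end. It suffices to prove
\begin{equation}\label{eq:yes}
\Phi(L_T)\ge b-o(\eta T),\qquad\Var_{y(t)}(\ell_t)\ge1-O(\gamma)\ \text{ in each label round }t\le(1-\gamma)T .
\end{equation}

Let $C_0$ be the constant chosen in Case 2 below. From now on, $X$ denotes the sum of the $x_s$ over the rounds before the current one, and $h=\eta\phi(X)$.

\medskip\noindent\textbf{Case 1: $\tau\le C_0\lg T$.} Take $P=1$ and $r>16C_0$. The only other row is a zero row, which fills the unused rounds, and there are no other columns. We have $|h|\le\tau$ and $y(t)\propto e^{-h}$. By Lemma~\ref{lem:tail} and \eqref{eq:tv}, $y(t)$ is within distance $o(1)$ of uniform. Therefore
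\[
\Var_{y(t)}(\ell_t)=\|\phi(x_t)\|^2+o(1)=\|\psi(x_t)\|^2+O(\gamma).
\]
This proves \eqref{eq:no}. It also proves \eqref{eq:yes}, since $\|\psi_{v,a}\|=1$ and $L_T=0$ in the YES case.

\medskip\noindent\textbf{Case 2: $\tau>C_0\lg T$.} Now the optimizer has enough time to concentrate the learner on a few audit columns. We hide these columns behind a \emph{screen} until the last $\gamma T$ rounds. Take
\[
P=\Big\lfloor\frac\tau{4q^2\lg T}\Big\rfloor,\qquad r>256q^2 .
\]
We will have $C_0\ge4q^2$, so $P\ge1$ and $\tau/P\le8q^2\lg T$.

A screen column is indexed by a tuple
\[
\big(p,\ \omega_0,\ (\omega_1,c_1),\dots,(\omega_q,c_q)\big)\in[P]\times\Omega\times(\Omega\times[q])^q .
\]
Choose an integer constant $\Lambda\ge4$ such that there are at most $T^{\Lambda-4}$ tuples, and set $C_0=q(q\Lambda+1)$. Neither constant depends on the choices in Case 1. Repeat each screen column $W=T^{(q-1)\Lambda+2}$ times. Choose a rational $\kappa$ with $T^{q\Lambda}\le e^{\tau\kappa}\le T^{q\Lambda+1}$. Then $0<\kappa\le\gamma$, and
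\begin{equation}\label{eq:clock}
We^{-(1-\gamma)\tau\kappa}\ge T,\qquad T^{\Lambda-4}We^{-\tau\kappa}\le T^{-2}.
\end{equation}
The entries in a screen column are:
\begin{itemize}
\item $\kappa$ for the idle row;
\item $\kappa\pm\gamma(\ind[p=p']-1/P)$ for the \emph{switch} rows $(p',\pm)$, $p'\in[P]$;
\item $\kappa+\frac1q\sum_{i=1}^qY_i$ for the label row $(v,a)$, where
\[
Y_i=\begin{cases}\phi_{v,a}(\omega_i)&\text{if }c_i=1,\\ \ind[v\in V_p]\,\phi_{v,a}(\omega_0)&\text{if }c_i\ne1.\end{cases}
\]
\end{itemize}
All of them lie in $[-1,1]$.

\emph{The screen hides the audit columns.} Let $t\le(1-\gamma)T$. Before round $t$, the value of $\eta L$ on a screen column is
\begin{equation}\label{eq:screen}
\eta\kappa(t-1)+u_p+\frac1q\sum_{i:c_i=1}h(\omega_i)+\frac{|\{i:c_i\ne1\}|}q\,h_p(\omega_0).
\end{equation}
Here $h_p=\eta\phi(X^p)$, and $u_p$ comes from the switch rows, so $\sum_pu_p=0$. Pick $p$ with $u_p\le0$. For each $\omega$, compare the audit column $\omega$ with the $W$ copies of $(p,\omega,(\omega,1),\dots,(\omega,1))$. By \eqref{eq:clock}, these copies together have at least $T$ times its weight. So the audit columns have total probability at most $1/T$.

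\emph{The variance on the screen.} Let $\tilde y$ be the distribution on screen columns obtained by deleting the last term of \eqref{eq:screen}. Under $\tilde y$, the variables $p$, $\omega_0$ and the $q$ pairs are independent, and $\omega_0$ is uniform. The pairs are identically distributed, with
\[
\theta:=\Pr[c_i\ne1]=\frac{q-1}{q-1+\E e^{-h/q}} .
\]
The deleted term is at most $|h_p(\omega_0)|$ in absolute value. By \eqref{eq:spread}, $|h_p|\le2\tau/P\le16q^2\lg T$. Lemma~\ref{lem:tail} applied to each $X^p$, together with \eqref{eq:tv}, now gives $d_{TV}(y(t),\tilde y)=o(1)$.

Apart from the constant $\kappa$, the switch rows contribute at most $\gamma$ in absolute value to $\ell_t$. Given $(p,\omega_0)$, the label rows contribute an average of $q$ independent terms in $[-1,1]$. Its conditional variance is at most $\gamma$, and its conditional mean is $\theta\,\phi(x_t^p)(\omega_0)$ plus a constant. Each $\phi(x_t^p)$ has mean zero, so the law of total variance gives
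\begin{equation}\label{eq:screenvar}
\Var_{y(t)}(\ell_t)=\theta^2\,\E_{p\sim\tilde y}\|\psi(x_t^p)\|^2+O(\gamma).
\end{equation}
Every edge lies within a block, so \eqref{eq:psi} gives $\|\psi(x_t^p)\|\le\|\psi(x_t)\|$. This proves \eqref{eq:no}.

\emph{The YES case.} Let $J=\lceil q\lg T/\eta\rceil$. For each block $p$ in turn, play $(p,-)$ for $J$ rounds, then the label rows $(v,a_v)$ with $v\in V_p$, then $(p,+)$ for $J$ rounds. The switch rows take $2PJ\le\gamma T/2+2P\le\gamma T$ rounds, so the schedule fits. Idle in the remaining rounds.

During the label rounds of block $p$, we have $u_p\le u_{p'}-\ln T$ for all $p'\ne p$. So $\tilde y$ gives $p$ probability at least $1-P/T$. Completed blocks contribute at most $2\lambda\tau=o(1)$ to $|h|$, and the current block contributes at most $\tau/P$. Lemma~\ref{lem:tail} thus applies to $h$ and gives $\theta\ge1-\gamma-o(1)$. By \eqref{eq:screenvar}, the variance is at least $1-O(\gamma)$.

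At the end, $h=0$, every $u_p=0$, and $|h_p|\le2\lambda\tau=o(1)$. By \eqref{eq:clock}, $\sum_je^{-\eta L_{T,j}}\le|\Omega|+2T^{-2}$. Since $\tau\ge1$, we get $\Phi(L_T)\ge b-2T^{-2}/\eta=b-o(\eta T)$. This proves \eqref{eq:yes}.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume that $\alpha\le1/8$. Choose $q$ so that the $O(\gamma)$ terms in the three propositions are at most $\epsilon$. Choose $c_0$ so that the instances from Theorem~\ref{thm:pcp} satisfy $N^3\le T^\alpha$, where $N$ has been made larger than all the constants involved. Use Proposition~\ref{prop:large} if $\eta\ge q^2$, and Proposition~\ref{prop:mod} if $T^{\alpha-1}\le\eta<q^2$. In these two cases $b=T\Val(A)$, and the game has $O(N^2)\le T^\alpha$ actions. In the remaining case $\eta\le T^{-7/8}$, and Proposition~\ref{prop:small} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
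Suppose that such an optimizer exists. Given $\varphi$, set $T=|\varphi|^{c_0}$, compute $\eta(T)$, and apply Theorem~\ref{thm:gap} with $\epsilon/4$ in place of $\epsilon$. Run the optimizer on the resulting game. Its reward is at least $b+\frac34\epsilon\delta T$ if $\varphi$ is satisfiable, and at most $b+\frac14\epsilon\delta T$ otherwise. For finite $\eta$ we have $\delta\ge\eta/(2+\eta)$, so polynomially many bits of the reward and of $b$ distinguish the two cases. For $\eta=\infty$, both numbers can be computed exactly. This decides 3SAT in polynomial time.
\end{proof}

\section{Conclusion and future directions}

The best additive guarantee that an efficient optimizer can have against MWU in zero-sum games is $\delta(\eta)T$ to leading order, unless $\mathrm P=\mathrm{NP}$. This holds at every step size, up to and including Best Response. In the worst case, the continuous-time solution of \cite{ADD} cannot be improved by any constant factor.

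Several questions remain. When $\eta T=T^{o(1)}$, our hard games have more than $T$ actions, and we have not determined the threshold for much smaller games. The degree of the polynomial in that reduction also grows as $\epsilon\to0$. Finally, our proofs for finite $\eta$ rely on exponential weights with a step size that is fixed during play. It would be interesting to find the corresponding thresholds for decreasing step sizes and for other regularizers.

\begin{thebibliography}{99}
\bibitem{ABCD} S. Ahmadi, A. Blum, D. Chakarov and M. Dutz. On the power of deception in repeated games. arXiv:2607.23049, 2026.
\bibitem{ABI} N. Alon, L. Babai and A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J. Algorithms} 7, 1986.
\bibitem{AL} M. E. Anagnostou and M. A. Lambrou. Playing with and against Hedge. arXiv:1812.03131, 2018.
\bibitem{ALMSS} S. Arora, C. Lund, R. Motwani, M. Sudan and M. Szegedy. Proof verification and the hardness of approximation problems. \emph{J. ACM} 45, 1998.
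\bibitem{AS} S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45, 1998.
\bibitem{ADD} A. Assos, Y. Dagan and C. Daskalakis. Maximizing utility in multi-agent environments by anticipating the behavior of other learners. \emph{NeurIPS}, 2024. arXiv:2407.04889.
\bibitem{ADR} A. Assos, Y. Dagan and N. Rajaraman. Computational intractability of strategizing against online learners. \emph{COLT}, 2025. arXiv:2503.04202.
\bibitem{BMSW} M. Braverman, J. Mao, J. Schneider and S. M. Weinberg. Selling to a no-regret buyer. \emph{EC}, 2018.
\bibitem{CNN} M. Charikar, A. Newman and A. Nikolov. Tight hardness results for minimizing discrepancy. \emph{SODA}, 2011.
\bibitem{DSS} Y. Deng, J. Schneider and B. Sivan. Strategizing against no-regret learners. \emph{NeurIPS}, 2019.
\bibitem{Feige} U. Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45, 1998.
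\bibitem{FGLSS} U. Feige, S. Goldwasser, L. Lov\'asz, S. Safra and M. Szegedy. Interactive proofs and the hardness of approximating cliques. \emph{J. ACM} 43, 1996.
\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{GM} X. Guo and Y. Mu. The optimal strategy against Hedge algorithm in repeated games. arXiv:2312.09472, 2023.
\bibitem{MS} T. S. Motzkin and E. G. Straus. Maxima for graphs and a new proof of a theorem of Tur\'an. \emph{Canad. J. Math.} 17, 1965.
\bibitem{Over} W. Overman. Planning against learning in rank-1 games. arXiv:2608.18067, 2026.
\bibitem{Raz} R. Raz. A parallel repetition theorem. \emph{SIAM J. Comput.} 27, 1998.
\bibitem{dR} S. de Rooij, T. van Erven, P. D. Gr\"unwald and W. M. Koolen. Follow the leader if you can, hedge if you must. \emph{JMLR} 15, 2014.
\bibitem{Specht} W. Specht. Zur Theorie der elementaren Mittel. \emph{Math. Z.} 74, 1960.
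\bibitem{SV1} Y. Su and E.-V. Vlatakis-Gkaragkounis. No coin left behind: maximizing strategic surplus against no-regret dynamics. arXiv:2604.05129, 2026.
\bibitem{SV2} Y. Su and E.-V. Vlatakis-Gkaragkounis. The complexity of strategizing against no-regret learners: pure when it is easy, hard even when mixed. arXiv:2610.36261, 2026.
\end{thebibliography}

\end{document}
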